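\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,times,enumitem}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\Comp}{\mathsf{Comp}}
\newcommand{\Eff}{\overline{\operatorname{Eff}}}
\DeclareMathOperator{\Nef}{Nef}
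\DeclareMathOperator{\pr}{pr}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\arxiv}[1]{\href{https://arxiv.org/abs/#1}{\texttt{arXiv:#1}}}

\title[Staircase degrees and sharp growth bounds]{Staircase degrees and a short proof of the sharp bounds for degree growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The degrees of a surjective endomorphism $f$ of a normal projective variety satisfy $\deg_i(f^n)\asymp\lambda_i^nn^{\mu_i}$.
Hu and Jiang proved that $\mu_i=0$ wherever $(\lambda_i)_i$ is strictly log-concave, and that $0\le2\mu_i-\mu_{i-1}-\mu_{i+1}\le4$ elsewhere.

We give a short proof of this theorem.
In the definition of $\deg_i(f^n)$, replace each power of a divisor by a product of consecutive pullbacks.
The resulting numbers $\tau_i(n)$ grow like the degrees, and one application of the Hodge index inequality gives
\[
\tau_i(n)\ \le\ \sqrt{\tau_i(n-1)\,\tau_i(n+1)}+\sqrt{\tau_{i-1}(n)\,\tau_{i+1}(n)} .
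\]
The theorem follows because a convex sequence cannot grow logarithmically.
The same replacement shortens the proof of the Hu--Jiang bound for mixed orbit functions.
\end{abstract}

\maketitle

\section{Introduction}

The Hodge index theorem makes the degrees of a map log-concave in the codimension.
Hu and Jiang \cite{HJ26} found that it also limits how concave the polynomial exponents of degree growth can be.
We deduce their theorem from one inequality among six intersection numbers.

We work over an algebraically closed field of any characteristic.
Throughout, $X$ is a normal projective variety of dimension $d\ge2$, $H$ is an ample Cartier divisor on $X$, and $f\colon X\to X$ is a surjective endomorphism.
Such a map is finite, so all the classes
\[
H_m\coloneqq(f^m)^*H
\]
are ample.
The $i$-th degree of $f^n$ is $\deg_i(f^n)\coloneqq H^{d-i}\cdot H_n^{\,i}$.

Write $\N_i(X)_\bR$ for the space of real $i$-cycles modulo numerical equivalence and $\N^i(X)_\bR$ for its dual, on which $f^*$ acts as the transpose of $f_*$; see \cite{FL17}.
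The \emph{dynamical degree} $\lambda_i$ is the spectral radius of $f^*$ on $\N^i(X)_\bR$; it equals $\lim_n\deg_i(f^n)^{1/n}$ by Proposition~\ref{prop:norm}.
Among the Jordan blocks of this operator whose eigenvalue has modulus $\lambda_i$, let the largest have size $\mu_i+1$.
The notation $a\asymp b$ means that $a/b$ stays between two positive constants.

\subsection{Peripheral polynomial growth}

The result is phrased in terms of second differences.

\begin{definition}
Given real numbers $a_0,\dots,a_d$, put $\Delta a_i\coloneqq2a_i-a_{i-1}-a_{i+1}$.
A \emph{maximal affine interval} of $(a_i)_i$ is an interval $[r,s]$, with integers $0\le r<s\le d$, that is maximal subject to $\Delta a_i=0$ for all $r<i<s$.
\end{definition}

\begin{theorem}[{Hu--Jiang \cite[Theorem~1.2]{HJ26}}]\label{thm:main}
Let $1\le i\le d-1$.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item The strict inequality $\lambda_i^2>\lambda_{i-1}\lambda_{i+1}$ implies $\mu_i=0$.
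\item The equality $\lambda_i^2=\lambda_{i-1}\lambda_{i+1}$ implies $0\le\Delta\mu_i\le4$.
\end{enumerate}
On each maximal affine interval $[r,s]$ of $(\log\lambda_i)_i$ one has $\mu_i\le2(i-r)(s-i)$, and therefore $\mu_i\le2i(d-i)$ for all $0\le i\le d$.
\end{theorem}

Our proof uses a substitute for the degrees.
Start from the product $H_1H_2\cdots H_d$ and move its last $i$ factors forward by $n$ steps.

\begin{definition}[Staircase degrees]
For $0\le i\le d$ and $n\ge0$, set
\[
\tau_i(n)\coloneqq
\underbrace{H_1H_2\cdots H_{d-i}}_{d-i\text{ factors}}\cdot
\underbrace{H_{n+d-i+1}\cdots H_{n+d}}_{i\text{ factors}} .
\]
\end{definition}

These numbers satisfy $\tau_i(n)\asymp\deg_i(f^n)$.
The new ingredient of this paper is the following relation among them.

\begin{theorem}[Staircase inequality]\label{thm:staircase}
For all $1\le i\le d-1$ and $n\ge1$,
\begin{equation}\label{eq:staircase}
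\tau_i(n)\le\sqrt{\tau_i(n-1)\,\tau_i(n+1)}+\sqrt{\tau_{i-1}(n)\,\tau_{i+1}(n)} .
\end{equation}
\end{theorem}

\begin{remark}
The idea of applying the Ptolemy inequality to degree growth is due to Hu and Jiang.
They extract a nilpotent operator from the Jordan--Chevalley decomposition of $f^*$, prove an infinitesimal Ptolemy inequality in its direction that is uniform along orbits, and compare it with an exponential--polynomial expansion \cite[Lemmas~2.3, 3.1, 4.8 and Theorem~3.2]{HJ26}.

The closest earlier work is the sequel by Hu \cite{Hu26}, which also covers rational and meromorphic maps.
Its central estimate \cite[Theorem~1.8]{Hu26} is
\[
\left|\log\frac{\deg_i(f^n)^2}{\deg_i(f^{n-1})\deg_i(f^{n+1})}\right|
\le C_{f,H,i}\,\frac{\sqrt{\deg_{i-1}(f^n)\deg_{i+1}(f^n)}}{\deg_i(f^n)},
\]
and it provides the shortest earlier route to Theorem~\ref{thm:main} that we know.
To prove it, Hu joins $H_0$ to $H_1$ and $H_n$ to $H_{n+1}$ by segments, expresses a mixed logarithmic derivative of the moving intersection number through a determinant, bounds that determinant uniformly by Ptolemy and comparison estimates, and integrates over a square.

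We take from Hu the idea of comparing the times $n-1$, $n$, $n+1$ through the projection formula.
For staircase degrees, however, the interpolation, differentiation, uniform estimates and integration are all unnecessary: \eqref{eq:staircase} is itself an instance of Ptolemy's inequality, and it contains no constant.
Staircase degrees are special cases of the mixed degrees of Xie \cite[\S3]{Xie24}, who used mixed degrees to obtain recursive inequalities of another kind.
\end{remark}

\subsection{Mixed orbit growth at zero entropy}

Staircases also apply to the second theorem of \cite{HJ26}.
Let $\Comp(d)$ be the set of $\gamma\in\bZ_{\ge0}^d$ with $\sum_j\gamma_j=d$.
When $f$ is an automorphism and $\bA=(A_1,\dots,A_d)$ is a tuple of ample Cartier divisors, put
\[
\Phi_{f,\gamma,\bA}(\bn)\coloneqq\prod_{j=1}^d\bigl((f^{n_j})^*A_j\bigr)^{\gamma_j}
\qquad(\bn\in\bZ^d).
\]

\begin{theorem}[{Hu--Jiang \cite[Theorem~1.7]{HJ26}}]\label{thm:mixed}
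Let $f$ be an automorphism with $\lambda_1=1$.
There is an integer $m\ge1$, depending only on $f$, such that on each coset of $m\bZ^d$ every $\Phi_{f,\gamma,\bA}$ is a polynomial whose total degree is even and at most $d^2-\|\gamma\|_2^2$.
\end{theorem}

\begin{corollary}[{\cite[Corollary~1.3]{HJ26}}]\label{cor:zero}
For such an automorphism, $\mu_i=\mu_{d-i}$ is even for $0\le i\le d$, and $\Delta\mu_i\in\{0,2,4\}$ for $1\le i\le d-1$.
\end{corollary}

\subsection{Proof strategy}

The Hodge index theorem lets two factors of an intersection product vary while the others stay fixed.
Pulling back a power $H_m^{\,k}$ changes all of its factors, but pulling back $H_{m+1}\cdots H_{m+k}$ only exchanges $H_{m+1}$ for $H_{m+k+1}$.
The two blocks of $\tau_i(n)$ can therefore be moved independently with $d-2$ factors fixed.
This gives \eqref{eq:staircase} in Section~\ref{sec:staircase}.

If $\mu_i>0$, the first square root in \eqref{eq:staircase} is infinitely often smaller than $\tau_i(n)$ by at least $\tau_i(n)/(4n^2)$, and the second must make up the difference (\S\ref{sec:two-block}).
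Squaring produces the exponent $4$.
Section~\ref{sec:applications} translates this into Theorem~\ref{thm:main}.
The argument in \S\ref{sec:mixed} and the example in Appendix~\ref{sec:sharp} are not needed for that theorem.

Beyond basic intersection theory, we quote the Hodge index inequality \eqref{eq:hodge} and the two facts on cones of cycles stated in \S\ref{sec:norm}.
No result of \cite{HJ26} or \cite{Hu26} is assumed.

\section{The Ptolemy inequality and staircase degrees}\label{sec:staircase}

\subsection{Hodge index and Ptolemy inequalities}

Let $\Omega$ be a product of $d-2$ ample classes, and write $\ip{A}{B}\coloneqq A\cdot B\cdot\Omega$.
For ample real classes $A,B$, this number is positive, and the Hodge index inequality states that
\begin{equation}\label{eq:hodge}
\ip AA\ip BB\le\ip AB^2 .
\end{equation}
It holds in every characteristic \cite[Variant~1.6.2 and Remark~1.6.5]{Laz04}.

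The next lemma is known; see \cite[Proposition~3.1]{HHMWW} and \cite[Theorem~2.10]{HJ26}, and compare the exchange inequality for stable polynomials in \cite{ALOVV}.
We derive it directly from \eqref{eq:hodge}.

\begin{lemma}[Ptolemy inequality]\label{lem:ptolemy}
Any four ample real classes $A,A',B,B'$ satisfy
\[
\sqrt{\ip AB\ip{A'}{B'}}\le\sqrt{\ip A{B'}\ip{A'}B}+\sqrt{\ip A{A'}\ip B{B'}} .
\]
\end{lemma}

\begin{proof}
Replacing $(A,B,A',B')$ by $(sA,s^{-1}B,tA',t^{-1}B')$ with $s,t>0$ changes none of the three square roots.
By choosing $s/t$ and $st$, we may assume that $\ip A{B'}=\ip{A'}B$ and $\ip A{A'}=\ip B{B'}$.
Twice the right-hand side is then $\ip{A+B}{A'+B'}$, and \eqref{eq:hodge} gives
\[
\ip{A+B}{A'+B'}^2\ge\ip{A+B}{A+B}\ip{A'+B'}{A'+B'}\ge4\ip AB\ip{A'}{B'} .\qedhere
\]
\end{proof}

\subsection{The staircase inequality}

Write $H_{[a,b]}\coloneqq H_aH_{a+1}\cdots H_b$, an empty product if $b=a-1$.
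By the projection formula, raising every index in $H_{m_1}\cdots H_{m_d}$ by one multiplies this number by $\delta\coloneqq\deg f$.

\begin{proof}[Proof of Theorem~\ref{thm:staircase}]
Put $j=d-i$, and take
\[
\Omega=H_{[2,j]}\,H_{[n+j+2,n+d]},\qquad
(A,A',B,B')=(H_1,\,H_{j+1},\,H_{n+j+1},\,H_{n+d+1}).
\]
The product $\Omega$ has $(j-1)+(i-1)=d-2$ factors, and the six pairings are
\begin{alignat*}{2}
\ip AB&=H_{[1,j]}\,H_{[n+j+1,n+d]}&&=\tau_i(n),\\
\ip{A'}{B'}&=H_{[2,j+1]}\,H_{[n+j+2,n+d+1]}&&=\delta\,\tau_i(n),\\
\ip A{B'}&=H_{[1,j]}\,H_{[n+j+2,n+d+1]}&&=\tau_i(n+1),\\
\ip{A'}B&=H_{[2,j+1]}\,H_{[n+j+1,n+d]}&&=\delta\,\tau_i(n-1),\\
\ip A{A'}&=H_{[1,j+1]}\,H_{[n+j+2,n+d]}&&=\tau_{i-1}(n),\\
\ip B{B'}&=H_{[2,j]}\,H_{[n+j+1,n+d+1]}&&=\delta\,\tau_{i+1}(n).
\end{alignat*}
Insert these values in Lemma~\ref{lem:ptolemy} and divide by $\sqrt\delta$.
\end{proof}

Staircases have the same growth as powers.
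Indeed, fixed ample classes $D_k,D_k'$ satisfy
\begin{equation}\label{eq:compare}
\prod_{k=1}^d(f^{n_k})^*D_k\asymp\prod_{k=1}^d(f^{n_k})^*D_k'
\end{equation}
uniformly in $n_1,\dots,n_d\ge0$, and uniformly on $\bZ^d$ if $f$ is an automorphism.
To see this, choose $c>0$ with every $cD_k'-D_k$ ample.
Pullbacks of ample classes are ample, so the left side is at most $c^d$ times the right side; the reverse bound is symmetric.
Taking $D_k=H_k$ and $D_k'=H$ gives
\begin{equation}\label{eq:tau-deg}
\tau_i(n)\asymp\deg_i(f^n)\qquad(0\le i\le d).
\end{equation}

\section{From staircases to growth bounds}

\subsection{The two-block case}\label{sec:two-block}

Both the vanishing and the upper bound in Theorem~\ref{thm:main} come from the following statement.

\begin{proposition}\label{prop:two-block}
Let $1\le i\le d-1$, and suppose that $\tau_i(n)\asymp\lambda^nn^\mu$ with $\lambda>0$ and $\mu\ge1$.
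Then, for infinitely many $n$,
\[
\tau_i(n)^2\le16\,n^4\,\tau_{i-1}(n)\,\tau_{i+1}(n).
\]
\end{proposition}

\begin{proof}
Set
\[
a_n\coloneqq\log\frac{\tau_i(n)}{\lambda^n\sqrt n}=\bigl(\mu-\tfrac12\bigr)\log n+O(1).
\]
An eventually convex sequence is either bounded above or grows at least linearly, and $(a_n)$ does neither.
Hence $a_{n-1}+a_{n+1}\le2a_n$ for infinitely many $n$.
For these $n$,
\[
\sqrt{\tau_i(n-1)\,\tau_i(n+1)}\le\Bigl(1-\frac1{n^2}\Bigr)^{1/4}\tau_i(n)\le\Bigl(1-\frac1{4n^2}\Bigr)\tau_i(n),
\]
so \eqref{eq:staircase} gives $\tau_i(n)\le4n^2\sqrt{\tau_{i-1}(n)\,\tau_{i+1}(n)}$.
\end{proof}

\subsection{Unipotent mixed orbits}\label{sec:mixed}

This subsection serves only Theorem~\ref{thm:mixed}.
The parity argument, the extremal choice of $\gamma$ and the use of translation invariance follow \cite[Lemmas~4.2, 4.6 and~3.3]{HJ26}; staircases take the place of the Tur\'an estimate used there.

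Assume that $f$ is an automorphism and that $f^*$ is unipotent on $\N^1(X)_\bR$, so that $(f^n)^*$ is polynomial in $n\in\bZ$ on this space.
For $\gamma\in\Comp(d)$, define the polynomial
\[
P_\gamma(\bn)\coloneqq\prod_{j=1}^dH_{[n_j,\,n_j+\gamma_j-1]},
\]
and let $\nu_\gamma$ be its total degree.

For any nonzero polynomial $P$ of total degree $\nu$, there is $\ba\in\bZ^d$ such that $n\mapsto P(n\ba)$ has degree $\nu$.
Thus $\nu$ is the least real exponent with $P(\bn)=O(\|\bn\|^\nu)$ as $\bn\to\infty$ in $\bZ^d$, and $\nu$ is even if $P$ is positive on $\bZ^d$.
In particular, each $\nu_\gamma$ is even.

\begin{proposition}\label{prop:mixed}
One has $\nu_\gamma+\|\gamma\|_2^2\le d^2$ for all $\gamma\in\Comp(d)$.
\end{proposition}

\begin{proof}
Let $\gamma$ be the lexicographically largest maximizer of $\nu_\gamma+\|\gamma\|_2^2$.
Since $\|\gamma\|_2^2\le d^2$, it suffices to show that $\nu\coloneqq\nu_\gamma$ is zero.
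Suppose that $\nu>0$, write $P=P_\gamma$, and let $F$ be the homogeneous part of $P$ of degree $\nu$.
We claim that
\begin{equation}\label{eq:F}
F\,\partial_r\partial_sF=\partial_rF\,\partial_sF\qquad(r\ne s).
\end{equation}
If $\gamma_r\gamma_s=0$, both sides vanish.
Otherwise $\gamma^\pm\coloneqq\gamma\pm(e_r-e_s)$ belong to $\Comp(d)$, where $e_1,\dots,e_d$ is the standard basis.
One of them is lexicographically larger than $\gamma$, and $\|\gamma^+\|_2^2+\|\gamma^-\|_2^2=2\|\gamma\|_2^2+4$.
The choice of $\gamma$ therefore gives
\begin{equation}\label{eq:extremal}
\nu_{\gamma^+}+\nu_{\gamma^-}<2\nu-4 .
\end{equation}
Take $(A,A',B,B')=(H_{n_r},H_{n_r+\gamma_r},H_{n_s},H_{n_s+\gamma_s})$, and obtain $\Omega$ from the product $P(\bn)$ by deleting the first factors of its $r$-th and $s$-th blocks.
Lemma~\ref{lem:ptolemy}, used also with $B$ and $B'$ exchanged, yields
\[
\Bigl|\sqrt{P(\bn)P(\bn+e_r+e_s)}-\sqrt{P(\bn+e_r)P(\bn+e_s)}\Bigr|
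\le\sqrt{P_{\gamma^+}(\bn+e_s)\,P_{\gamma^-}(\bn+e_r)} .
\]
Multiply by the sum of the two roots on the left, which is $O(\|\bn\|^\nu)$.
By \eqref{eq:extremal}, the polynomial
\[
P(\bn)P(\bn+e_r+e_s)-P(\bn+e_r)P(\bn+e_s)=P\,\nabla_r\nabla_sP-\nabla_rP\,\nabla_sP
\]
has degree less than $2\nu-2$; here $\nabla_r$ is the forward difference in $n_r$.
Its part of degree $2\nu-2$ is $F\,\partial_r\partial_sF-\partial_rF\,\partial_sF$, which proves \eqref{eq:F}.

Since $\deg f=1$, we have $P(\bn+e_1+\dots+e_d)=P(\bn)$, and hence $\sum_s\partial_sF=0$.
Summing \eqref{eq:F} over $s\ne r$ gives $F\,\partial_r^2F=(\partial_rF)^2$.
Choose $r$ such that $F$ has degree $k\ge1$ in $n_r$.
The leading coefficients in $n_r$ then give $k(k-1)=k^2$, a contradiction.
\end{proof}

\section{Applications to algebraic dynamics}\label{sec:applications}

\subsection{Degrees and Jordan blocks}\label{sec:norm}

It is well known that degrees are comparable to operator norms; see \cite[Lemme~4]{DS05}, \cite[Theorem~2]{Dang20} and \cite[Proposition~5.1]{HJ26}.
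We include the usual cone argument.
Let $\Eff_i(X)\subset\N_i(X)_\bR$ be the closed cone generated by effective cycles, which $f_*$ preserves, and let $\Nef^i(X)\subset\N^i(X)_\bR$ be its dual cone.
Fulger and Lehmann showed that $\ell\coloneqq H^{d-i}\cap[X]$ is an interior point of $\Eff_i(X)$, and that $h\coloneqq H^i$ is an interior point of $\Nef^i(X)$ \cite[Lemmas~2.12, 3.7 and~3.14]{FL17}.

\begin{proposition}\label{prop:norm}
For $0\le i\le d$, one has $\lambda_i>0$ and $\deg_i(f^n)\asymp\lambda_i^nn^{\mu_i}$ for $n\ge1$.
\end{proposition}

\begin{proof}
Given $\alpha\in\N_i(X)_\bR$ and $\beta\in\N^i(X)_\bR$, choose $c>0$ with $c\ell\pm\alpha\in\Eff_i(X)$ and $ch\pm\beta\in\Nef^i(X)$.
Then, for every $n$,
\[
0\le(ch+\beta)\cdot f^n_*(c\ell\pm\alpha)+(ch-\beta)\cdot f^n_*(c\ell\mp\alpha)
=2c^2\deg_i(f^n)\pm2\,\beta\cdot f^n_*\alpha .
\]
So every matrix coefficient of $(f^*)^n$ on $\N^i(X)_\bR$ is $O(\deg_i(f^n))$.
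As $\deg_i(f^n)=h\cdot f^n_*\ell>0$ is itself a matrix coefficient, $f^*$ is not nilpotent and $\deg_i(f^n)\asymp\|(f^*)^n\|$.
The Jordan normal form gives $\|(f^*)^n\|\asymp\lambda_i^nn^{\mu_i}$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\theta=\lambda_i^2/(\lambda_{i-1}\lambda_{i+1})$.
By \eqref{eq:tau-deg} and Proposition~\ref{prop:norm},
\[
\frac{\tau_i(n)^2}{\tau_{i-1}(n)\,\tau_{i+1}(n)}
\asymp\frac{\deg_i(f^n)^2}{\deg_{i-1}(f^n)\deg_{i+1}(f^n)}
\asymp\theta^n\,n^{\Delta\mu_i}.
\]
The middle ratio is at least $1$ by \eqref{eq:hodge}.
Hence $\theta\ge1$, and $\Delta\mu_i\ge0$ when $\theta=1$.
If $\mu_i\ge1$, then the first ratio is at most $16n^4$ infinitely often by Proposition~\ref{prop:two-block}, which forces $\theta=1$ and $\Delta\mu_i\le4$.
If $\mu_i=0$, then $\Delta\mu_i\le0$.
This proves (1) and (2).

The spaces $\N^0(X)_\bR$ and $\N^d(X)_\bR$ are lines, so $\mu_0=\mu_d=0$.
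Together with (1), this shows that $\mu_r=\mu_s=0$ for every maximal affine interval $[r,s]$.
By (2), the sequence $2(i-r)(s-i)-\mu_i$ is concave on $[r,s]$.
It vanishes at both ends, so it is nonnegative.
Finally, each $i$ lies in some maximal affine interval, and $2(i-r)(s-i)\le2i(d-i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
On $\N^1(X)_\bR$, the operator $f^*$ is invertible, preserves a lattice and has spectral radius $1$.
By Kronecker's theorem its eigenvalues are roots of unity, so some $(f^m)^*$ is unipotent.
We have $\Phi_{f,\gamma,\bA}(m\bq+\br)=\Phi_{f^m,\gamma,\bA'}(\bq)$ with $A'_j=(f^{r_j})^*A_j$, so we may assume that $f^*$ is unipotent.
Then $\Phi_{f,\gamma,\bA}$ is a polynomial, and $\Phi_{f,\gamma,\bA}\asymp P_\gamma$ on $\bZ^d$ by \eqref{eq:compare}.
Its total degree is therefore the even number $\nu_\gamma$, and Proposition~\ref{prop:mixed} applies.
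\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:zero}]
By Theorem~\ref{thm:mixed} and Proposition~\ref{prop:norm}, $\lambda_i=1$ and $n\mapsto\deg_i(f^{mn})$ is a polynomial of degree $\mu_i$.
It is positive on $\bZ$, so $\mu_i$ is even.
The identity $\deg_i(f^{-n})=\deg_{d-i}(f^n)$ gives $\mu_i=\mu_{d-i}$, and Theorem~\ref{thm:main}(2) gives the last assertion.
\end{proof}

\appendix

\section{Sharpness on powers of an elliptic curve}\label{sec:sharp}

Staircases reduce the extremal example of \cite[Theorem~A.1(1)]{HJ26} (see also \cite[Remark~4.1]{DLOZ22}) to an ordinary Vandermonde determinant.
Let $X=E^d$ for an elliptic curve $E$, and let $f$ be given by the upper-triangular unipotent Jordan block $U$ of size $d$.
Put $H=\sum_k\pr_k^*[0]$ and $L_m=(f^m)^*\pr_1^*[0]$.

The rows of an integer $d\times d$ matrix $M$ define $d$ homomorphisms $E^d\to E$.
The pullbacks of $[0]$ under them have intersection number $\deg(M\colon E^d\to E^d)=(\det M)^2$.
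Since $U^n$ is polynomial in $n$, so is $\deg_i(f^n)$, and all $\lambda_i$ equal $1$.
The class $H_m-L_m$ is nef, and the first row of $U^m$ is $\bigl(\binom m0,\dots,\binom m{d-1}\bigr)$.
Therefore
\[
H_{m_1}\cdots H_{m_d}\ \ge\ L_{m_1}\cdots L_{m_d}
=\left(\det\binom{m_a}{b-1}_{1\le a,b\le d}\right)^{2}
=\prod_{a<b}\Bigl(\frac{m_b-m_a}{b-a}\Bigr)^2 .
\]
In particular,
\[
\tau_i(n)\ge q_i(n)^2,\qquad
q_i(n)\coloneqq\prod_{1\le a\le d-i<b\le d}\frac{n+b-a}{b-a}\asymp n^{i(d-i)} .
\]
With Theorem~\ref{thm:main}, this gives $\mu_i=2i(d-i)$ and $\Delta\mu_i=4$.
In the same way, $P_\gamma(n,2n,\dots,dn)$ grows at least like $n^{d^2-\|\gamma\|_2^2}$, so the bound in Theorem~\ref{thm:mixed} is attained.

\begin{remark}
By Weyl's dimension formula, $q_i(n)$ is the value at $(1,\dots,1)$ of the Schur polynomial in $d$ variables of the rectangle with $i$ rows and $n$ columns.
Rectangular Schur polynomials satisfy the discrete Hirota relation \cite[(1)]{Kle01}, so
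\[
q_i(n)^2=q_i(n-1)\,q_i(n+1)+q_{i-1}(n)\,q_{i+1}(n).
\]
Thus \eqref{eq:staircase} becomes an equality for all $i$ and $n$ when $H$ is replaced by the nef class $L_0$.
\end{remark}

\end{document}
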